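\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\inter}{\operatorname{int}}

\begin{document}
\title{Groups of wild arcs and wild Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The group of a compact subset of $S^n$ is the fundamental group of its complement. We classify the groups of arcs in every dimension $n\geq 4$: they are exactly the countable groups $G$ with $H_1(G)=H_2(G)=0$. For Cantor sets, the same conditions classify the finitely generated groups and, more generally, the groups generated by finitely generated perfect subgroups. In particular, a Cantor set in $S^4$ can have a non-trivial finite group. Finally, we find a further necessary condition for Cantor sets. It shows that arcs have more groups than Cantor sets do, and it completes the classification for locally finite groups.
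\end{abstract}

\section{Introduction}

A tame arc or Cantor set in $S^n$, $n\geq 3$, has simply connected complement. That this fails for wild embeddings was shown by Antoine \cite{An} and Fox and Artin \cite{FA} for $n=3$, and by Blankinship \cite{Bl} for $n>3$. Many further examples have since been built by iterated geometric constructions; see \cite{DE,DV}. Questions about the fundamental groups of such complements appear in the problem list of Garity and Repov\v{s} \cite{GR1}; see also \cite{GR2}. This paper concerns the realization problem: which groups occur?

The model for an answer is the work of Kervaire, who characterized the groups of smooth knots \cite{Ke1} and of homology spheres \cite{Ke2} in dimensions at least five. The groups of homology spheres are the finitely presented groups that are \emph{superperfect}, meaning that $H_1(G)=H_2(G)=0$. Hausmann and Weinberger \cite{HW} showed that this characterization fails in dimension four. For wild embeddings, one case is already within reach of known methods: if $G$ is finitely presented and superperfect and $n$ is large, Kervaire's construction and the Cannon--Edwards theorem \cite{Ca} give an arc with group $G$ (Remark \ref{R: susp}). In $S^4$, Lickorish \cite{Li} realized the perfect groups with balanced presentations by complements of compact contractible manifolds. We know of no earlier classification for arcs or for Cantor sets in any dimension $n\geq4$.

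Our results are as follows.

In Section \ref{S: arcs}, we solve the problem for arcs in every dimension $n\geq4$. Theorem \ref{T: arcs} says that $G$ is the group of an arc in $S^n$ if and only if it is countable and superperfect. No finiteness hypothesis is needed, and dimension four is not exceptional.

In Section \ref{S: cantor}, we classify the finitely generated groups of Cantor sets in every dimension $n\geq3$ (Theorem \ref{T: fg}). For $n\geq 4$ they are exactly the finitely generated superperfect groups. This follows from a realization theorem in arbitrary compact manifolds, Theorem \ref{T: mfd}.

Section \ref{S: inf} treats infinitely generated groups. Theorem \ref{T: limit} realizes by a Cantor set every countable superperfect group that is generated by finitely generated perfect subgroups. Theorem \ref{T: obstr} gives a partial converse for groups without non-abelian free subgroups. Together they classify the locally finite groups of Cantor sets (Corollary \ref{C: lf}) and show that some arc groups are not groups of Cantor sets (Corollary \ref{C: mclain}). We do not obtain a classification of all infinitely generated groups of Cantor sets, nor of the infinitely generated groups that occur in $S^3$.

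Three ingredients of the proofs are not new. The acyclic complex with a given fundamental group is Kervaire's. The use of a suspension to extend a map off a small set is a case of Dranishnikov's generalized Eilenberg--Borsuk theorem \cite{Dr,DD}. The clasp in Lemma \ref{L: clasp} is a higher-dimensional form of the clasp in Alexander's horned sphere. What we add is a way to keep exact control of the fundamental group while the singular set of such a map is made small. This requires neither shrinking theorems nor embedded $2$-disks, which is why it works for $n=4$.

\section{Preliminaries and conventions}\label{S: cons}

\paragraph{Basic definitions} Manifolds, handles and polyhedra are piecewise linear (PL), and we use general position and regular neighborhoods as in \cite{RS}. The arcs and Cantor sets under study are only topologically embedded. The \emph{group} of a compact set $X\subset S^n$ is $\pi_1(S^n-X)$. Homology has integer coefficients, and $n\geq 4$ unless we say otherwise.

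We use two standard facts without comment. A closed totally disconnected set does not separate a connected manifold of dimension at least two. Removing a closed subpolyhedron of codimension at least three from a manifold does not change its fundamental group.

\paragraph{Acyclic complexes} Every superperfect group $G$ is the fundamental group of an acyclic CW complex \cite{Ke2}. Indeed, let $Y$ be a presentation complex for $G$. The group $H_2(Y)$ is free abelian, being the kernel of a map of free abelian groups. Hopf's exact sequence
\begin{equation}\label{E: hopf}
\pi_2(Y)\longrightarrow H_2(Y)\longrightarrow H_2(\pi_1(Y))\longrightarrow 0,
\end{equation}
valid for every connected complex $Y$, shows that a basis of $H_2(Y)$ is represented by spheres. Attaching $3$-cells along these spheres gives an acyclic complex $K$ with $\pi_1(K)=G$. The suspension of $K$ is simply connected and acyclic, so it is contractible.

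\paragraph{Stages} Fix a countable superperfect group $G$ and an acyclic complex $K$ with $\pi_1(K)=G$. Fix also a compact connected $n$-manifold $M$, which we regard as a polyhedron in some Euclidean space.

A \emph{stage} is a pair $(N,f)$, where $N\subset\inter M$ is a compact $n$-dimensional submanifold and $f$ is a map from $P=M-\inter N$ to $K$. A stage $(N',f')$ \emph{refines} $(N,f)$ if $N'\subset\inter N$ and $f'$ extends $f$. If $N\subset N_1$, we write $(N_1,f)$ for the stage obtained by restricting $f$. To a stage we associate the connected space
\[
E(N,f)=(N\times K)\cup\{(x,f(x)) : x\in P\}\subset M\times K,
\]
and we identify $P$ with the graph of $f$. We call the stage \emph{faithful} if inclusion induces an isomorphism
\[
\pi_1E(N,f)\cong\pi_1(M)\times G .
\]
The space $E(N,f)$ is homotopy equivalent to the double mapping cylinder of $P\leftarrow\bd N\to N\times K$. So faithfulness is not affected by a homotopy of $f$, or by adding a collar to $N$ or removing one.

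\paragraph{Attaching handles} Let $H\subset P$ be a handle attached to $N$. After a homotopy, $f$ is constant on $H$. If $H$ has index one, take a base point on its core. The copies of $K$ over the two ends of the core then define homomorphisms $g\mapsto g_-$ and $g\mapsto g_+$ from $G$ to $\pi_1E(N,f)$. We put
\[
\rho_H(g)=g_-\,g_+^{-1}.
\]

\begin{lemma}\label{L: handle}
Let $H\subset P$ be a handle of index $j$ attached to $N$. The homomorphism $\pi_1E(N,f)\to\pi_1E(N\cup H,f)$ is an isomorphism if $j\geq2$. If $j=1$, it is onto, and its kernel is normally generated by the elements $\rho_H(g)$, $g\in G$.
\end{lemma}

\begin{proof}
The space $E(N\cup H,f)$ is the union of $E(N,f)$ and $H\times K$. Their intersection is homotopy equivalent to $(S^{j-1}\times K)\cup(D^j\times\{*\})$. For $j\geq 2$ its fundamental group is $G$, which maps isomorphically to $\pi_1(H\times K)$. For $j=1$ its fundamental group is $G*G$, which maps to $\pi_1(H\times K)$ by the folding map. Now apply van Kampen's theorem.
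\end{proof}

In particular, faithful stages exist. If $M$ is closed, let $P$ be a ball and let $f$ be constant. If $\bd M\neq\emptyset$, let $P$ be a collar of $\bd M$, on which $f$ may extend any given map $\bd M\to K$. We keep the base point in this first $P$.

\section{Arc groups}\label{S: arcs}

We begin with the necessary conditions, which are well known and are common to arcs and Cantor sets.

\begin{theorem}\label{T: nec}
The group of an arc or a Cantor set in $S^n$, $n\geq4$, is countable and superperfect.
\end{theorem}

\begin{proof}
The complement $U$ is a separable manifold, so $\pi_1(U)$ is countable. By Alexander duality, $U$ is connected and $H_1(U)=H_2(U)=0$. Hence $\pi_1(U)$ is perfect, and $H_2(\pi_1(U))=0$ by \eqref{E: hopf}.
\end{proof}

\begin{theorem}\label{T: arcs}
Let $n\geq4$. A group is the group of an arc in $S^n$ if and only if it is countable and superperfect.
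\end{theorem}

Necessity is Theorem \ref{T: nec}. For sufficiency, we will obtain the arc as the intersection of the manifolds $N$ in a sequence of faithful stages. We first prove three lemmas for a general $M$, since they are needed again in Section \ref{S: cantor}. The first transfers generators and relations from $E(N,f)$ to the complement of $N$.

\begin{lemma}\label{L: drill}
Let $(N,f)$ be faithful. Let $c$ be either
\begin{enumerate}
\item[(a)] an element of $\pi_1(M)\times G$, or
\item[(b)] a based loop in $P$ that is null-homotopic in $M\times K$.
\end{enumerate}
Then there is a polyhedron $Z\subset N$ of dimension at most two with the following property. Let $R$ be any regular neighborhood of $\bd N\cup Z$ in $N$, and let $N'$ be the closure of $N-R$. Then $f$ extends to a faithful refinement $(N',f')$ such that $c$ is represented by a loop in $P'=M-\inter N'$ in case (a), and $c$ is null-homotopic in $P'$ in case (b).
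\end{lemma}

\begin{proof}
By faithfulness, there is a map $(\Delta,\bd\Delta)\to(E(N,f),P)$, where $\Delta$ is an interval representing $c$ in case (a) and a disk bounded by $c$ in case (b). Apply transversality to the interval coordinate of the double mapping cylinder. We may then assume that $\Delta$ is the union of two compact submanifolds meeting along their common frontier. One of them maps into $P$. The other, $\Delta_N$, lies in the interior of $\Delta$ and maps into $N\times K$ by a map $(u,v)$ with $u(\bd\Delta_N)\subset\bd N$ and $v=fu$ on $\bd\Delta_N$.

By general position, we may assume that $u$ is a proper PL map that is injective except at finitely many interior double points. These occur only if $n=4$. Since $K$ is path connected, a homotopy of $v$ near the double points makes $v$ take the same value at the two preimages of each one. Put $Z=u(\Delta_N)$. The rule $f'(u(x))=v(x)$ extends $f$ continuously over $Z$, and a retraction of $R$ to $\bd N\cup Z$ extends it over $R$. All of $\Delta$ now maps into the graph of $f'$, which proves the statements about $c$.

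The neighborhood $R$ consists of a collar of $\bd N$ and handles of index at most two. Dually, $N$ is obtained from $N'$ by attaching handles of index at least $n-2\geq 2$ and a collar. So $(N',f')$ is faithful by Lemma \ref{L: handle}.
\end{proof}

We use this lemma as follows. Suppose we construct faithful stages $(N_k,f_k)$, each refining the one before, and suppose every step begins with an application of Lemma \ref{L: drill}. Put $P_k=M-\inter N_k$ and $X=\bigcap N_k$. The maps $f_k$ combine to a map $f:M-X\to K$, and every compact subset of $M-X$ lies in some $P_k$. The group $\pi_1(M)\times G$ is countable, and so is each $\pi_1(P_k)$. We may therefore arrange that every element of the former, and every element of each $\pi_1(P_k)$ that dies in $M\times K$, is treated at some step. With these choices, which we always make, the map $x\mapsto(x,f(x))$ induces an isomorphism
\begin{equation}\label{E: limit}
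\pi_1(M-X)\cong\pi_1(M)\times G.
\end{equation}

It remains to control the shape of $X$. The next lemma breaks $N$ into small pieces joined by small $1$-handles.

\begin{lemma}\label{L: small}
Let $(N,f)$ be faithful, let $\eta>0$, and let $F\subset\inter N$ be finite. There are a refinement $(N_0,f_0)$ and disjoint $1$-handles $H_1,\dots,H_s\subset\inter N$ attached to $N_0$ such that:
\begin{enumerate}
\item the handles and the components of $N_0$ have diameter less than $\eta$;
\item each component of $N_0$ has connected boundary, and $F\subset N_0$;
\item the stage $(N_0\cup H_1\cup\dots\cup H_s,f_0)$ is faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find a refinement $(N',f')$ with small components, without regard to faithfulness. Let $h$ be one of the Euclidean coordinates, and let $a<b$. Regard the suspension $SK$ as $K\times[a,b]$ with each end collapsed to a point. Define a map to $SK$ on the polyhedron
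\[
\bd N\cup\{x\in N: h(x)\leq a\}\cup\{x\in N: h(x)\geq b\}
\]
by sending the second and third sets to the lower and upper poles, and sending each remaining point $x\in\bd N$ to $(f(x),h(x))$. Since $SK$ is contractible, this map extends over $N$. Let $t:N\to[a,b]$ be the height coordinate of the extension.

Choose a PL function $t'$ with $|t-t'|<(b-a)/3$, and let $Y$ be its level set at $(a+b)/2$. The extension maps $Y$ into $K\times(a,b)$, so its $K$-coordinate extends $f$ over $Y$. Extend further over a regular neighborhood of $\bd N\cup Y$ in $N$. This gives a refinement in which no component meets both $\{h\leq a\}$ and $\{h\geq b\}$.

Repeating this for finitely many thin slabs in each coordinate direction, we obtain a refinement $(N',f')$ whose components have diameter less than $\eta/2$. Within each component, join the boundary components by disjoint arcs, extend $f'$ over the arcs, and remove thin neighborhoods of them. We may thus assume that each component of $N'$ has connected boundary.

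Let $N^-$ be obtained from $N$ by removing a collar that misses $N'\cup F$. Take a fine triangulation of $M$ in which $N'$ and $N^-$ are subcomplexes and the points of $F$ are vertices. Consider the stars, in the second derived subdivision, of the barycenters of the simplices of $N^-$. The stars coming from $N'$ form a regular neighborhood of $N'$. The others are small handles, the index of each being the dimension of its simplex. Together they form a regular neighborhood of $N^-$ contained in $\inter N$, which differs from $N$ by a collar.

Let $N_0$ be the union of the regular neighborhood of $N'$ and the $0$-handles. Let $f_0$ be the restriction of $f'$, and let the $H_i$ be the $1$-handles. The first two assertions are clear. The remaining handles have index at least two, so the third follows from Lemma \ref{L: handle}.
\end{proof}

Deleting the $1$-handles would in general destroy faithfulness, since it would remove the relations $\rho_H(g)=1$. We now show that finitely many of these relations can be kept by cutting each handle into two interlocked halves.

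\paragraph{The clasp} Let $B$ be an $n$-ball, divided into a lower and an upper half by an equatorial disk, and let $r\geq1$. Drill $r$ tunnels in the lower half, with their ends on the disk, and give them to the upper half as $1$-handles. Drill $r$ further tunnels in the upper half in the same way, and give them to the lower half. All the tunnels are disjoint and lie in $\inter B$. Call the new halves $B_-$ and $B_+$, and put $V=B_-\cap B_+$.

Since $\dim V\geq3$, the group $\pi_1(V)$ is free on loops $a_1,\dots,a_r$ running over the lower tunnels and loops $b_1,\dots,b_r$ running over the upper ones. A ball with tunnels drilled out is simply connected, because arcs have codimension at least three. Hence
\begin{equation}\label{E: clasp}
\begin{aligned}
&\pi_1(B_-)\text{ is free on the } b_i, \text{ and each } a_i \text{ is trivial in } B_-,\\
&\pi_1(B_+)\text{ is free on the } a_i, \text{ and each } b_i \text{ is trivial in } B_+.
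\end{aligned}
\end{equation}
The commutators $[a_i,b_i]$ are therefore trivial on both sides of $V$. Any homomorphism $\pi_1(V)\to G$ is induced by a map $V\to K$ that is constant near $\bd V$, as we see by first collapsing $V$ to a wedge of circles.

\begin{lemma}\label{L: clasp}
Let $(N,f)$ be a stage, and let $H_1,\dots,H_s$ be disjoint $1$-handles attached to $N$ such that $(N\cup\bigcup H_j,f)$ is faithful. Suppose either that $G$ is finitely generated, or that $M=S^n$ and $N$ is connected. Then there is a faithful stage $(N^*,f^*)$ such that:
\begin{enumerate}
\item $N\subset N^*\subset N\cup\bigcup H_j$, and $f^*=f$ outside the handles;
\item each $N^*\cap H_j$ consists of two disjoint connected manifolds, one containing each foot of $H_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E=E(N,f)$. By Lemma \ref{L: handle}, the homomorphism $q:\pi_1(E)\to\pi_1(M)\times G$ is onto, and its kernel is normally generated by the elements $\rho_{H_j}(g)$. We claim that finitely many of them suffice.

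For a fixed $j$, the relations $\rho_{H_j}(g)=1$ say that two homomorphisms defined on $G$ agree. This proves the claim if $G$ is finitely generated. In the other case, a fiber of $N\times K$ gives a section $\sigma:G\to\pi_1(E)$ of $q$. Since $N$ is compact and connected, and $E$ is obtained from $N\times K$ by attaching finitely many cells, $\pi_1(E)$ is generated by $\sigma(G)$ and finitely many other elements $z$. The finitely many elements $z\,\sigma(q(z))^{-1}$ normally generate $\ker q$. Each is a consequence of finitely many of the $\rho_{H_j}(g)$, and the claim follows.

As $G$ is perfect, there are thus $x_1,y_1,\dots,x_r,y_r\in G$ such that $\ker q$ is normally generated by the elements
\begin{equation}\label{E: rels}
\rho_{H_j}([x_i,y_i]),\qquad 1\leq i\leq r,\quad 1\leq j\leq s .
\end{equation}

We make the following change in each handle $H=D^{n-1}\times[-3,3]$. First enlarge $N$ by adding $D^{n-1}\times\{|t|\geq1\}$. Let $B=\frac12D^{n-1}\times[-2,2]$, and change $f$ by a homotopy supported in $\inter H$ so that it is constant on $B\cap\{|t|\leq1\}$. Neither operation changes the homotopy type of $E$, so we keep the same notation. The part of $E$ over $B$ and the part over $\bd B$ both have fundamental group $G_-*G_+$, where $G_\pm$ are the two copies of $G$, and inclusion induces an isomorphism. Let $E^\circ$ be the part of $E$ over the complement of the interiors of the $s$ balls $B$. By van Kampen's theorem, $\pi_1(E^\circ)\cong\pi_1(E)$.

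Now replace the slab $B\cap\{|t|\leq1\}$ by a bicollar $W$ of the clasp hypersurface $V$, chosen to agree with the slab near $\bd B$. Let $N^*\cap B$ be the closure of $B-W$. Define $f^*$ on $W$ to be constant near $\bd B$ and to induce $a_i\mapsto x_i$ and $b_i\mapsto y_i$. Change nothing outside the balls. Both numbered assertions then hold.

Put $E^*=E(N^*,f^*)$. The part of $E^*$ over $B$ has as its fundamental group the pushout of
\[
\pi_1(B_-)\times G_-\longleftarrow\pi_1(V)\longrightarrow\pi_1(B_+)\times G_+ .
\]
By \eqref{E: clasp}, the identifications in this pushout are
\[
(1,x_i)_-=(a_i,x_i)_+,\qquad (b_i,y_i)_-=(1,y_i)_+ .
\]
They express the generators of $\pi_1(B_\pm)$ in terms of $G_-$ and $G_+$, so the pushout is generated by $G_-$ and $G_+$. Taking commutators gives $[x_i,y_i]_-=[x_i,y_i]_+$.

It follows that $\pi_1(E^\circ)\to\pi_1(E^*)$ is onto and kills the elements \eqref{E: rels}. Its composition with $\pi_1(E^*)\to\pi_1(M)\times G$ is $q$, which is onto and has kernel normally generated by those elements. So $(N^*,f^*)$ is faithful.
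\end{proof}

For the rest of this section, $M=S^n$. A \emph{chain} for $N$ is a sequence $L_1,\dots,L_m$ of compact connected $n$-dimensional polyhedra, its \emph{links}, whose union is $N$, and such that $L_i\cap L_j\neq\emptyset$ exactly when $|i-j|\leq1$. The chain is \emph{regular} if the links are manifolds and consecutive links meet in an $(n-1)$-disk lying in the boundary of both.

\begin{lemma}\label{L: chain}
Let $(N,f)$ be faithful, let $L_1,\dots,L_m$ be a chain for $N$, and let $\eta>0$. There is a faithful refinement $(N^*,f^*)$ with a regular chain $L'_1,\dots,L'_p$, and a non-decreasing function $\alpha:\{1,\dots,p\}\to\{1,\dots,m\}$ taking each value at least twice, such that each $L'_j$ has diameter less than $\eta$ and lies in the $\eta$-neighborhood of $L_{\alpha(j)}$.
\end{lemma}

\begin{proof}
Let $F\subset\inter N$ consist of $2m$ distinct points, two from each link. Apply Lemma \ref{L: small} with a bound $\eta'$ smaller than $\eta/10$ and smaller than the distances between the points of $F$. Assign each component of $N_0$ to a link that it meets, in such a way that each link receives at least two components. Number the components $Q_1,\dots,Q_l$ so that the indices of the assigned links do not decrease.

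For $i<l$, join $Q_i$ to $Q_{i+1}$ by a path that runs first in the link assigned to $Q_i$ and then in the link assigned to $Q_{i+1}$. These links are equal or consecutive. Push the path slightly into $\inter N$, and push it off the handles $H_j$, which are regular neighborhoods of arcs. The boundary of each component of $N_0$ stays connected when the feet of the handles are removed. So wherever the path passes through a component, we can reroute it just outside that component. By general position, the paths become disjoint arcs in $\inter N$, the $i$th of which meets $N_0\cup\bigcup H_j$ only in its endpoints, on $\bd Q_i$ and $\bd Q_{i+1}$. Each arc still has a first part within $3\eta'$ of the first of its two links and a second part within $3\eta'$ of the second. Thicken the arcs to thin disjoint $1$-handles $T_1,\dots,T_{l-1}$.

Consider the inclusions
\[
E\Bigl(N_0\cup\bigcup H_j,\ f_0\Bigr)\subset E\Bigl(N_0\cup\bigcup T_i\cup\bigcup H_j,\ f_0\Bigr)\subset S^n\times K .
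\]
On fundamental groups the first is onto, by Lemma \ref{L: handle}, and the composite is an isomorphism. So the middle stage is faithful. The manifold $N_0\cup\bigcup T_i$ is connected, and Lemma \ref{L: clasp} applies to it and the handles $H_j$. The result is a faithful refinement $(N^*,f^*)$ of $(N,f)$ with
\[
N^*=Q_1^*\cup T_1\cup Q_2^*\cup\dots\cup T_{l-1}\cup Q_l^* .
\]
Here $Q_i^*$ is $Q_i$ together with the adjacent halves of the clasped handles. The $Q_i^*$ are disjoint connected manifolds of diameter less than $3\eta'$. Cut each $T_i$ by cross-sectional disks into slices of diameter less than $\eta'$. The $Q_i^*$ and the slices, in their natural order, form the required chain. The function $\alpha$ is given by the assignment of the $Q_i$ and the division of each arc into two parts.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{T: arcs}]
We construct faithful stages $(N_k,f_k)$ with regular chains $(L^k_i)$. Let $N_1$ be the complement of an open ball, regarded as a chain with one link, and let $f_1$ be constant.

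Suppose the $k$th stage is given. Apply Lemma \ref{L: drill}, taking $R$ to be a second derived neighborhood in a triangulation in which $Z$ and all the links are subcomplexes. The sets $L^k_i\cap N'$ form a chain for $N'$. Indeed, each is a deformation retract of $L^k_i-(\bd N_k\cup Z)$, which is connected because $Z$ has codimension at least two. Consecutive ones still meet, because $Z$ cannot fill an $(n-1)$-disk. Now apply Lemma \ref{L: chain}, with a bound $\eta_k$, to obtain the next stage and a function $\alpha_k$.

Let $\delta_k$ be the least distance between disjoint links of the $k$th chain, with $\delta_k=1$ if there are none. Choose $\eta_k<2^{-k}$ so that $\eta_k<2^{\,l-k-3}\delta_l$ for all $l\leq k$. Then the numbers $\epsilon_k=\sum_{l\geq k}\eta_l$ tend to zero and satisfy $\epsilon_k<\delta_k/4$.

Put $A=\bigcap N_k$. By \eqref{E: limit}, $\pi_1(S^n-A)\cong G$. It remains to show that $A$ is an arc.

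Partition $[0,1]$ into consecutive closed intervals $I^k_i$, one for each link $L^k_i$. We start with $I^1_1=[0,1]$ and divide $I^k_i$ into equal parts $I^{k+1}_j$ indexed by $j\in\alpha_k^{-1}(i)$. The lengths of these intervals tend to zero. Given $t\in[0,1]$, choose a nested sequence of intervals containing $t$. The corresponding links converge to a point $\gamma(t)$, which lies within $\epsilon_k$ of the $k$th of them. Adjacent intervals correspond to links that meet, and the diameters of the links tend to zero. So $\gamma$ is well defined and continuous.

If $s\neq t$, then for large $k$ the intervals chosen for $s$ and $t$ are disjoint. The corresponding links are at distance at least $\delta_k>2\epsilon_k$, so $\gamma(s)\neq\gamma(t)$. Each $\gamma(t)$ is a limit of points of the nested compact sets $N_k$, so it lies in $A$. Conversely, for $k\geq2$ every point of $A$ lies in a link of the $k$th chain, and hence within $\eta_{k-1}+\epsilon_k$ of the image of $\gamma$. Thus $\gamma$ is a homeomorphism from $[0,1]$ onto $A$.
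\end{proof}

The complement of an arc in $S^n$ is acyclic, and stereographic projection from a point of the arc identifies it with an open subset of $\R^n$. With \eqref{E: hopf}, this gives the following.

\begin{corollary}
For $n\geq4$, the fundamental groups of the acyclic open subsets of $\R^n$ are exactly the countable superperfect groups.
\end{corollary}

\begin{remark}\label{R: susp}
If $G$ is finitely presented and $n$ is large, an arc can also be obtained from known results. Take $K$ to be a finite $3$-complex, and let $T$ be a regular neighborhood of $K$ in $\R^{n-1}$. Attach a cone to $\bd T$, and suspend the result. By the Cannon--Edwards theorem \cite{Ca,DV}, the suspension is homeomorphic to $S^n$. The suspension of the cone point is an arc with group $G$. This argument uses the finiteness of $K$, and it does not apply in dimension four.
\end{remark}

\section{Cantor set groups}\label{S: cantor}

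When $G$ is finitely generated, Lemma \ref{L: clasp} does not require $N$ to be connected. We can then omit the handles $T_i$ above and let the pieces fall apart.

\begin{theorem}\label{T: mfd}
Let $M$ be a compact connected $n$-manifold, $n\geq4$. Let $K$ be an acyclic complex whose fundamental group $G$ is finitely generated, and let $f:\bd M\to K$ be any map. Then there are a Cantor set $C\subset\inter M$ and an extension $f:M-C\to K$ such that $x\mapsto(x,f(x))$ induces an isomorphism
\[
\pi_1(M-C)\cong\pi_1(M)\times G .
\]
\end{theorem}

\begin{proof}
The group $G$ is superperfect by \eqref{E: hopf}. Begin with the faithful stage described at the end of Section \ref{S: cons}. At the $k$th step, apply Lemma \ref{L: drill}, then Lemma \ref{L: small} with $\eta=1/k$, and then Lemma \ref{L: clasp}. This gives a faithful refinement whose components have diameter less than $3/k$. The intersection $X$ of the resulting manifolds is compact and totally disconnected, and it satisfies \eqref{E: limit}.

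The set $X$ may have isolated points, so we enlarge it. Choose disjoint PL arcs $\sigma_j\subset\inter M-X$, missing the base point, whose diameters and distances from $X$ tend to zero and which accumulate at every point of $X$. If $X$ is empty, use a single arc. Choose a Cantor set $C_j\subset\sigma_j$, and put $C=X\cup\bigcup C_j$. This set is compact and perfect. It is a countable union of closed zero-dimensional sets, so it is zero-dimensional. Hence it is a Cantor set.

Consider the inclusions
\[
M-\Bigl(X\cup\bigcup\sigma_j\Bigr)\subset M-C\subset M-X .
\]
The union of the $\sigma_j$ is a closed one-dimensional subpolyhedron of $M-X$. By general position, on fundamental groups the first inclusion is onto and the composite is an isomorphism. So $\pi_1(M-C)\cong\pi_1(M-X)$, and we restrict $f$ to $M-C$.
\end{proof}

\begin{theorem}\label{T: fg}
Let $G$ be a finitely generated group. For $n\geq4$, it is the group of a Cantor set in $S^n$ if and only if it is superperfect. For $n=3$, it is the group of a Cantor set if and only if it is trivial.
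\end{theorem}

\begin{proof}[Proof of necessity]
For $n\geq4$ this is Theorem \ref{T: nec}. The case $n=3$ is standard. By Scott's theorem \cite{Sc}, the complement contains a compact connected submanifold $T$ with $\pi_1(T)\cong G$. Alexander duality shows that $G$ is perfect, so $H_1(T)=0$ and every component of $\bd T$ is a sphere. By the Schoenflies theorem, $T$ is $S^3$ with finitely many balls removed. Thus $G$ is trivial.
\end{proof}

\begin{proof}[Proof of sufficiency]
For $n\geq 4$, apply Theorem \ref{T: mfd} with $M=S^n$. For $n=3$, take a tame Cantor set.
\end{proof}

For example, the binary icosahedral group is the group of a Cantor set in $S^4$. So is each finitely presented superperfect group that, by \cite{HW}, is not the fundamental group of any homology $4$-sphere.

\section{Infinitely generated groups of Cantor sets}\label{S: inf}

Call a group \emph{locally perfect} if it is generated by finitely generated perfect subgroups. A subgroup generated by perfect subgroups is perfect. So an equivalent condition is that every finite subset lies in a finitely generated perfect subgroup.

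\begin{theorem}\label{T: limit}
Let $n\geq4$. A locally perfect group is the group of a Cantor set in $S^n$ if and only if it is countable and superperfect.
\end{theorem}

\begin{proof}
Only sufficiency needs proof. Write $G$ as the union of an increasing sequence of finitely generated perfect subgroups $S_k$, and let $G_k$ be the universal central extension of $S_k$. We use the following facts from \cite[\S5]{Mi}: $G_k$ is superperfect, the kernel of $G_k\to S_k$ is $H_2(S_k)$, and the construction is functorial.

The group $G_k$ is finitely generated. Indeed, lifts of generators of $S_k$ generate a subgroup that contains every commutator, and $G_k$ is perfect. Let $\phi_k:G_k\to G_{k+1}$ be the induced homomorphism. The direct limit of the $G_k$ maps onto $G$ with kernel $\varinjlim H_2(S_k)=H_2(G)=0$. Hence $G=\varinjlim G_k$.

For each $k$, choose finitely many elements $x_i,y_i\in G_k$ whose commutators $[x_i,y_i]$ generate $G_k$. Let $V_k\subset\R^n$ be the boundary of the cube $[-k,k]^n$, altered in a small ball by inserting a clasp with one pair of tunnels for each $i$, and with $B_-$ on the inside. Then $\pi_1(V_k)$ is free on the loops $a_i,b_i$. Define $\theta_k:\pi_1(V_k)\to G_k$ by $a_i\mapsto x_i$ and $b_i\mapsto y_i$.

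Let $M_1$ be the compact region bounded by $V_1$, and let $M_k$ be the region between $V_{k-1}$ and $V_k$. Each $M_k$ is obtained from a cube or a shell by drilling tunnels and attaching $1$-handles. So $\pi_1(M_k)$ is generated by loops $a_i$ and $b_i$ on its boundary, joined to the base point through the simply connected part.

Apply Theorem \ref{T: mfd} to $M_k$ and an acyclic complex with group $G_k$. Use a boundary map that induces $\theta_k$ on $V_k$ and $\phi_{k-1}\theta_{k-1}$ on $V_{k-1}$. We obtain Cantor sets $C_k\subset\inter M_k$ with
\[
\pi_1(M_k-C_k)\cong\pi_1(M_k)\times G_k .
\]
Join the base points of $V_{k-1}$ and $V_k$ by a path in $M_k-C_k$. Correcting this path by a loop, we may assume that it is homotopic in $M_k$ to a path in the simply connected part and that its image in $G_k$ is trivial. With these paths, a loop $c$ in $V_k$ represents $(c,\theta_k(c))$ in $\pi_1(M_k-C_k)$ and $(c,\phi_k\theta_k(c))$ in $\pi_1(M_{k+1}-C_{k+1})$.

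The set $C=\{\infty\}\cup\bigcup C_k$ is a Cantor set in $S^n$. By van Kampen's theorem, its group $\Pi$ is the free product of the groups $\pi_1(M_k)\times G_k$ modulo the identifications
\[
(c,\theta_k(c))=(c,\phi_k\theta_k(c)),\qquad c\in\pi_1(V_k).
\]
Take $c=[a_i,b_i]$. By \eqref{E: clasp} both first coordinates are trivial, so each $g\in G_k$ is identified with $\phi_k(g)$. We obtain a homomorphism $\psi:G\to\Pi$, and the projections to the groups $G_k$ define a left inverse for it.

Each loop $a_i$ or $b_i$ of $V_k$ has trivial first coordinate on one side of $V_k$, so it lies in $\psi(G)$. Its first coordinate on the other side therefore lies in $\psi(G)$ too. These first coordinates generate the groups $\pi_1(M_k)$, so $\psi$ is onto.
\end{proof}

Unlike an arc, a Cantor set can be split in two by a compact hypersurface in its complement. Such a hypersurface carries only a finitely generated group, and this leads to a restriction.

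\begin{theorem}\label{T: obstr}
Let $G$ be the group of a Cantor set $C\subset S^n$, $n\geq3$, and suppose that $G$ has no non-abelian free subgroup. Then $G$ is generated by perfect subgroups each of which is contained in a finitely generated subgroup of $G$.
\end{theorem}

\begin{proof}
For a round open ball $B\subset S^n$, let $G_B$ be the image of $\pi_1(B-C)$ in $G$. It is defined up to conjugacy. The space $B-C$ is the complement of a compact zero-dimensional set in the one-point compactification of $B$. By Alexander duality $H_1(B-C)=0$, so $G_B$ is perfect.

Call a point of $S^n$ \emph{ordinary} if it lies in a ball $B$ for which $G_B$ is contained in a finitely generated subgroup. All points outside $C$ are ordinary. We claim that at most one point is not.

Suppose that $x_1$ and $x_2$ are two points that are not ordinary. Choose an open and closed subset of $C$ containing $x_1$ but not $x_2$, and a compact PL manifold neighborhood of it that misses the rest of $C$. Some component $V$ of the boundary of this neighborhood separates $x_1$ from $x_2$. Let $U_i$ be the closure of the side of $V$ containing $x_i$, with $C$ removed. Let $A_i$ and $D$ be the images in $G$ of $\pi_1(U_i)$ and $\pi_1(V)$.

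By van Kampen's theorem, $G$ is the pushout of $\pi_1(U_1)\leftarrow\pi_1(V)\to\pi_1(U_2)$. It therefore also has the universal property of the pushout of the images, so
\[
G=A_1*_DA_2 .
\]
The group $D$ is finitely generated. The group $A_i$ is not, since it contains a conjugate of $G_B$ for every small ball $B$ about $x_i$. Hence $D$ has infinite index in both factors, and the amalgam contains a non-abelian free group. This contradiction proves the claim.

Choose $p\in C$ so that all other points are ordinary. Any PL loop $\gamma$ in $S^n-C$ bounds a singular disk in $S^n-\{p\}$. Triangulate the disk so finely that each triangle maps into a ball $B$ for which $G_B$ lies in a finitely generated subgroup. Since $C$ is nowhere dense and separates no connected open set, we can move the interior vertices and edges off $C$ while keeping the boundary of each triangle in its ball. Thus $\gamma$ is a product of elements of conjugates of these groups $G_B$. Each such conjugate is perfect and lies in a finitely generated subgroup.
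\end{proof}

For locally finite groups, the conditions in Theorems \ref{T: limit} and \ref{T: obstr} coincide.

\begin{corollary}\label{C: lf}
Let $n\geq4$. A locally finite group is the group of a Cantor set in $S^n$ if and only if it is countable, superperfect, and generated by its finite perfect subgroups.
\end{corollary}

\begin{corollary}\label{C: mclain}
No non-trivial locally solvable group is the group of a Cantor set in $S^n$, $n\geq 3$. For every $n\geq4$, there is an arc in $S^n$ whose group is non-trivial and locally nilpotent, and hence is not the group of any Cantor set in any of these spheres.
\end{corollary}

\begin{proof}
A locally solvable group has no non-abelian free subgroup, and its finitely generated subgroups contain no non-trivial perfect subgroup. So the first statement follows from Theorem \ref{T: obstr}.

For the second, consider McLain's group \cite{Mc} of upper unitriangular matrices over $\Z/2$, with rows and columns indexed by $\Q$ and with finitely many non-zero entries off the diagonal. It is countable and locally nilpotent. It is generated by the elementary matrices $e_{ik}$, $i<k$, and it is perfect because $e_{ik}=[e_{ij},e_{jk}]$ for $i<j<k$. Its universal central extension is non-trivial, countable, locally nilpotent and superperfect. By Theorem \ref{T: arcs}, this extension is the group of an arc in $S^n$.
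\end{proof}

\end{document}
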